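\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Prob}{\mathbb P}
\newcommand{\bbT}{\mathbb T}
\newcommand{\cbbT}{\overline{\mathbb T}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{ass}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{eg}{Example}[section]

\begin{document}
\title{Mimicking martingales by uniformisation\\ and level crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hobson built pure-jump martingales with a prescribed continuum of marginals, and
showed that under a dispersion assumption one of them has least expected total
variation. We give short, self-contained proofs of both results. The marginals are
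identified by iterating one identity between positive measures. Optimality comes from
an elementary bound on the probability that a martingale crosses a level. This bound
also shows that Hobson's process minimises the expected number of upcrossings of
every level at once.
\end{abstract}

\section{The problem}

Let $(\mu_t)$ be a family of probability measures on $\R$ which increases in convex
order. We would like to write down a martingale $X$ with $X_t\sim\mu_t$ for every
$t$, and, if possible, the one whose paths have least expected total variation. When
$\mu_t=N(0,t)$ this asks for a fake Brownian motion which moves as little as
possible. In finance it asks for the lowest price of a claim on total variation that
is compatible with the call prices of all strikes and maturities.

Existence of a martingale with the given marginals is due to
Kellerer~\cite{Kellerer}. Explicit constructions are given by Madan and
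Yor~\cite{MadanYor}, Hamza and Klebaner~\cite{HamzaKlebaner} and Hirsch et
al~\cite{HPRY}. Hobson~\cite{Hobson} proposed a process which jumps only from places
where $\mu_t$ is losing mass to places where it is gaining mass. His main theorem
(Theorem~2.1; we use the numbering of the May 2015 preprint) is that this process has
marginals $(\mu_t)$. The proof takes the Kolmogorov forward equation for the process
from Feller~\cite{Feller} and Feinberg et al~\cite{FMS}, and then obtains uniqueness
from an estimate in total variation norm and Gronwall's lemma.

Hobson's Theorems~4.1 and~4.2 solve the minimisation problem under a dispersion
assumption. Their proofs rely on Hobson and Klimmek~\cite{HK} for a martingale
transport, the differential equations it satisfies, a pair of dual functions and the
inequality between those functions. They also need continuity of these objects in
time. For two marginals with nested supports, Jourdain and Shao~\cite{JS} give
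another route to the optimality of the same transport, through the variational lemma
of Beiglb\"ock and Juillet~\cite{BJ} and a uniqueness theorem for non-increasing
couplings.

We use none of these results. For the main theorem we let the process move at the
rings of a Poisson clock of constant rate. Its law is then an explicit series, which
$\mu_t$ visibly dominates, and two ordered probability measures are equal. The two
devices are classical. The clock is the uniformisation of Jensen~\cite{Jensen} (see
van Dijk~\cite{vanDijk} for time-dependent rates), and domination by iteration is
Feller's argument for minimal solutions (see \cite[Theorems~3.2 and~4.3]{FMS}). When
they are combined, no forward equation for the process has to be derived.

For the minimisation problem we split total variation into crossings of levels. Each
level has its own test function, the minimum of an indicator and an affine function,
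and both the resulting bound and its sharpness take a few lines. Treating one level
at a time with a piecewise linear hedge is an idea from the robust pricing of
lookback and barrier options (Hobson~\cite{Hobson98}, Brown et al~\cite{BHR}). We
have not found the crossing bound used here, or the optimality at every level, in the
literature. The transport itself is that of Hobson and Klimmek, and we construct it
by the intermediate value theorem.

In this way we prove Theorems~2.1, 4.1 and~4.2 of \cite{Hobson} under a subset of
their hypotheses. The pathwise sub-hedge in that paper is a separate result, which we
do not revisit.

\section{Construction of the mimicking process}
\label{sec:construction}

\subsection{Set-up and assumptions}

Let $0\le\epsilon<T<\infty$, $\bbT=(\epsilon,T)$ and $\cbbT=[\epsilon,T]$. Let
$(\mu_t)_{t\in\cbbT}$ be probability measures on $\R$ with finite first moments. The
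data of the construction are jump rates $R_t(x)\ge0$ and probability measures
$\pi^x_t$, both Borel in $(t,x)\in\bbT\times\R$. Put
\[
\gamma_t(dx)=R_t(x)\mu_t(dx),\qquad \pi_t(dx,dy)=\gamma_t(dx)\pi^x_t(dy).
\]
Let $\lambda_t$ be the second marginal of $\pi_t$, and let $q_t=\lambda_t-\gamma_t$.

\begin{ass}
\label{ass:basic}
\begin{enumerate}
\item[(a)] $R\le K$ for a constant $K\in(0,\infty)$.
\item[(b)] $\mu_t(B)=\mu_\epsilon(B)+\int_\epsilon^t q_s(B)\,ds$ for all
$t\in\cbbT$ and all Borel sets $B$.
\item[(c)] For each $t\in\bbT$ and $\gamma_t$-almost every $x$, the mean of
$\pi_t^x$ is $x$.
\end{enumerate}
\end{ass}

These conditions are contained in Assumptions~2.2(d), 2.2(e) and~2.3 of
\cite{Hobson}. Part (c) is needed only for the martingale property.

\subsection{The process and its marginals}

Hobson's process is defined as follows. Take $X_\epsilon\sim\mu_\epsilon$ and an
independent Poisson point process of unit intensity on
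$\bbT\times(0,\infty)\times(0,1)$. At a point $(s,v,w)$ with $v\le R_s(X_{s-})$ the
process moves to the $w$-quantile of $\pi_s^{X_{s-}}$. It is right-continuous, and
constant between these moves.

Only the points with $v\le K$ matter. Their times, which we call \emph{rings}, form a
Poisson process of rate $K$. Given the rings, $X$ is a Markov chain with finitely
many steps, and its transition kernel at a ring $s$ is
\[
P_s(x,dy)=\Big(1-\frac{R_s(x)}{K}\Big)\delta_x(dy)+\frac{R_s(x)}{K}\,\pi^x_s(dy).
\]
Averaging over the rings before time $t$, we see that the law of $X_t$ is
\begin{equation}
\label{eq:series}
\nu_t=e^{-K(t-\epsilon)}\sum_{n\ge0}K^n\int_{\epsilon<s_1<\dots<s_n<t}
\mu_\epsilon P_{s_1}\cdots P_{s_n}\,ds_1\cdots ds_n ,
\end{equation}
where the summand for $n=0$ is $\mu_\epsilon$.

\begin{thm}[Hobson~\cite{Hobson}]
\label{thm:main}
Under Assumption~\ref{ass:basic}, $X_t\sim\mu_t$ for all $t\in\cbbT$.
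\end{thm}

\begin{proof}
The definition of $P_s$ gives $K\mu_s+q_s=K\mu_sP_s$. By
Assumption~\ref{ass:basic}(b) and the product rule, the positive measures
$m_t=e^{K(t-\epsilon)}\mu_t$ therefore satisfy, on every Borel set,
\[
m_t=\mu_\epsilon+K\int_\epsilon^t m_sP_s\,ds .
\]
Substituting this identity into itself $N$ times produces the summands $n\le N$ of
\eqref{eq:series} and a non-negative remainder. Hence $\mu_t\ge\nu_t$. Both measures
have mass one, so they are equal.
\end{proof}

\begin{cor}
\label{cor:jumps}
$X$ is a martingale, and for every Borel $F\ge0$ which vanishes on the diagonal,
\begin{equation}
\label{eq:jumps}
\E\sum_{t\in\bbT}F(X_{t-},X_t)=\int_\bbT dt\int F\,d\pi_t .
\end{equation}
\end{cor}

\begin{proof}
The first $n+1$ rings have density $K^{n+1}e^{-K(t-\epsilon)}$ at
$s_1<\dots<s_n<t$. Sum over $n$ and use \eqref{eq:series} with $\nu_t=\mu_t$. As $t$
runs over the rings, the points $(t,X_{t-},X_t)$ thus have mean measure
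$K\,dt\,\mu_t(dx)P_t(x,dy)$. Off the diagonal this is $dt\,\pi_t(dx,dy)$, which
proves \eqref{eq:jumps}.

By Assumption~\ref{ass:basic}(c), $P_t(x,\cdot)$ has mean $x$ for
$dt\,\mu_t(dx)$-almost every $(t,x)$. So, given the rings, every step of the chain
almost surely has conditional mean zero. Its last value $X_T$ is integrable, and by
Jensen's inequality so are the earlier ones. Thus $X$ is a martingale given the
rings. Since each $X_t$ is integrable, it is a martingale.
\end{proof}

\section{Starting at time zero}
\label{sec:zero}

The rates may be unbounded near $t=0$, as they are for Gaussian marginals. Suppose
that Assumption~\ref{ass:basic} holds for every $\epsilon>0$, with the same $R$ and
$\pi$ but with $K$ depending on $\epsilon$, and that $\mu_t\to\mu_0$ weakly as
$t\downarrow0$. As in \cite[Section~3.1]{Hobson} we argue by consistency. By
Theorem~\ref{thm:main}, the process started at a time $\delta<\epsilon$ restricts on
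$[\epsilon,T]$ to a copy of the process started at $\epsilon$. Kolmogorov's extension
theorem, applied to the path segments on the intervals $[T/(n+1),T/n]$, gives a
right-continuous martingale on $(0,T]$ with these restrictions. By backward
martingale convergence, $X_0=\lim_{t\downarrow0}X_t$ exists almost surely and in
$L^1$. Then $X_0\sim\mu_0$, and $X$ is a martingale on $[0,T]$.

\section{Minimising crossings and total variation}
\label{sec:min}

We return to the interval $\cbbT$. This time the rate of change $q_t$ of the
marginals is given, and the kernels $\pi^x_t$ are to be chosen. Write $\gamma_t$ and
$\lambda_t$ for the negative and positive parts of $q_t$.

\begin{ass}
\label{ass:disp}
\begin{enumerate}
\item[(a)] $\mu_t=\mu_\epsilon+\int_\epsilon^tq_s\,ds$, and $\gamma_t=R_t\mu_t$ for
a bounded Borel function $R\ge0$.
\item[(b)] $\int(1+|y|)\,|q_t|(dy)$ is finite for each $t\in\bbT$ and is integrable
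over $\bbT$. Also $\int q_t(dy)=\int y\,q_t(dy)=0$.
\item[(c)] For each $z$, the quantities $Q_t(z)=\int(y-z)^+q_t(dy)$ and
$Q_t'(z)=-q_t((z,\infty))$ are continuous in $t\in\bbT$.
\item[(d)] (Dispersion) $q_t(dy)=\dot\rho(t,y)\,dy$ with $\dot\rho$ Borel. There are
$-\infty\le\ell_t^*<\ell_t<r_t<r_t^*\le\infty$ such that $\dot\rho(t,\cdot)$ is
negative on $E_t=(\ell_t,r_t)$, positive on $(\ell^*_t,\ell_t)\cup(r_t,r^*_t)$, and
zero elsewhere.
\end{enumerate}
\end{ass}

These conditions follow from Assumptions~2.1, 2.2 and~4.1 of \cite{Hobson}. (Times at
which $q_t=0$ are harmless: take $\pi_t=0$ there.) We do not need the intervals $E_t$
to increase, nor $\dot\rho$ to be continuous.

A \emph{martingale transport} from $\nu$ to $\nu'$ is a measure
$\kappa(dx,dy)=\nu(dx)\kappa^x(dy)$ with second marginal $\nu'$ such that $\kappa^x$
is a probability measure with mean $x$ for $\nu$-almost every $x$. Here $\nu$ and
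$\nu'$ are finite measures with finite first moments. Any such $\kappa$ satisfies
\begin{equation}
\label{eq:layers}
\int|y-x|\,d\kappa=2\int(y-x)^+\,d\kappa=2\int_\R\kappa(x\le z<y)\,dz .
\end{equation}
It is therefore enough to minimise the mass which crosses each level $z$ upwards.

\subsection{The martingale transport at a fixed time}

Fix $t$ and drop it from the notation. Call a set $S$ \emph{balanced} if
$\int_S h\,dq=0$ for every affine function $h$. The whole line is balanced, so the
complement of a balanced set is balanced. The next lemma solves the equations for
mass and mean written down in \cite[Section~3.1]{HK}.

\begin{lem}
\label{lem:balance}
There are decreasing homeomorphisms $a:E\to(\ell^*,\ell)$ and $b:E\to(r,r^*)$ such
that $S_z=(a(z),z]\cup(b(z),\infty)$ is balanced for each $z\in E$. No other pair in
$[\ell^*,\ell]\times[r,r^*]$ can replace $(a(z),b(z))$.
\end{lem}

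\begin{proof}
For $(a,b)\in[\ell^*,\ell]\times[r,r^*]$ there is exactly one $z=z(a,b)\in[\ell,r]$
for which $S=(a,z]\cup(b,\infty)$ has $q(S)=0$. It is given by
\[
\gamma((\ell,z])=\lambda((a,\ell])+\lambda((b,\infty)),
\]
so it is continuous, and strictly decreasing in each variable. The set $S$ is
balanced exactly when the continuous function $M(a,b)=\int_Sy\,q(dy)$ vanishes.

Raising $a$ removes from $S$ some $\lambda$-mass to the left of $E$ and an equal
$\gamma$-mass in $E$, so it strictly increases $M$. In the same way, raising $b$
strictly decreases $M$. Also $M(\ell^*,r)=M(\ell,r^*)=0$, since at these corners $S$
carries all or none of $q$. Hence
\[
M(a,r)\ge0\ge M(a,r^*),\qquad M(\ell^*,b)\le0\le M(\ell,b),
\]
and $M$ has exactly one zero on each horizontal and each vertical section of the
rectangle. Its zero set is thus the graph of an increasing bijection
$[\ell^*,\ell]\to[r,r^*]$, which is necessarily continuous. Along this graph $z$
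decreases strictly and continuously from $r$ to $\ell$. Parametrise the graph by $z$.
\end{proof}

\begin{prop}[Hobson and Klimmek~\cite{HK}]
\label{prop:transport}
For $x\in E$ let $\pi^x$ be the law on $\{a(x),b(x)\}$ with mean $x$. Then
$\pi(dx,dy)=\gamma(dx)\pi^x(dy)$ is a martingale transport from $\gamma$ to
$\lambda$.
\end{prop}

\begin{proof}
We regard $x$ as a function of $y$, a viewpoint studied by Nutz et al~\cite{NWZ}. Let
$\sigma=a^{-1}$ on $(\ell^*,\ell)$ and $\sigma=b^{-1}$ on $(r,r^*)$, and let $\kappa$
be the image of $\lambda$ under $y\mapsto(\sigma(y),y)$. For $z\in E$ the set
$\{\sigma\le z\}$ equals $S_z$ up to a $\lambda$-null set. Since $S_z$ is balanced,
\[
\kappa(x\le z)=\gamma((\ell,z]),\qquad
\int_{\{x\le z\}}y\,d\kappa=\int_\ell^zx\,\gamma(dx).
\]
So $\kappa$ has first marginal $\gamma$, and for $\gamma$-almost every $x$ the law
$\kappa^x$ has mean $x$. This law is carried by $\{a(x),b(x)\}$, and hence
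$\kappa=\pi$.
\end{proof}

\subsection{Crossing a single level}

For a level $z\in\R$ and an affine function $h$, set
\[
g(y)=g_{z,h}(y)=\min\{h(y),\,I_{\{y>z\}}\}.
\]

\begin{lem}
\label{lem:cross}
Every martingale transport $\kappa$ from $\nu$ to $\nu'$ satisfies
\[
\kappa(x\le z<y)\ge\int g\,d(\nu'-\nu).
\]
\end{lem}

\begin{proof}
If $g(x)=h(x)$ then $g(y)-g(x)\le h(y)-h(x)$, and the right-hand side has mean zero
under $\kappa^x$. Otherwise
$g(y)-g(x)\le I_{\{y>z\}}-I_{\{x>z\}}\le I_{\{x\le z<y\}}$. Now integrate against
$\kappa$.
\end{proof}

\begin{lem}
\label{lem:sharp}
For each $z\in\R$ there is an affine $h$ with $\pi(x\le z<y)=\int g\,dq$.
\end{lem}

\begin{proof}
For $z\le\ell$ take $h=0$; both sides vanish. For $z\ge r$ take $h=1$; both sides
equal $\lambda((z,\infty))$. For $z\in E$ take $h(a(z))=0$ and $h(b(z))=1$. Then
$g(y)=I_{\{y>z\}}$ on $S_z$, and $g=h$ on the complement of $S_z$, which is balanced.
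Hence
\[
\int g\,dq=\lambda((b(z),\infty))=\lambda(\{y:\sigma(y)\le z<y\})=\pi(x\le z<y).
\qedhere
\]
\end{proof}

\subsection{Optimality in continuous time}

Now restore $t$, and put $\pi^x_t=\delta_x$ for $x\notin E_t$. By
Lemma~\ref{lem:balance}, the graph of $(t,z)\mapsto(a_t(z),b_t(z))$ is described by
the following Borel conditions: $a<z<b$; the signs of $\dot\rho(t,\cdot)$ at $a,z,b$
are $+,-,+$; and $(a,z]\cup(b,\infty)$ is balanced for $q_t$. A map between standard
Borel spaces with a Borel graph is Borel \cite[Theorem~14.12]{Kechris}, so $\pi^x_t$
is Borel in $(t,x)$. By Proposition~\ref{prop:transport},
Assumption~\ref{ass:basic} holds. Let $X$ be the resulting martingale.

For a process $Y$ on $\cbbT$ write $V(Y)$ for the expected total variation of its
path. Divide $(\epsilon,T]$ into $2^n$ equal cells $(s,u]$. Let $V_n(Y)$ be the sum
of $\E|Y_u-Y_s|$ over the cells, and let $N_n^z(Y)$ be the number of cells with
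$Y_s\le z<Y_u$. The sequence $V_n(Y)$ increases to the expected variation along the
dyadic partitions, which is at most $V(Y)$.

\begin{thm}
\label{thm:min}
Under Assumption~\ref{ass:disp}, every martingale $Y$ with marginals
$(\mu_t)_{t\in\cbbT}$ satisfies
\begin{equation}
\label{eq:min}
V(Y)\ge\lim_nV_n(Y)\ge\int_\bbT dt\int|y-x|\,d\pi_t=V(X),
\end{equation}
and $V(X)<\infty$. Moreover, for every $z\in\R$,
\begin{equation}
\label{eq:mincross}
\liminf_n\E N^z_n(Y)\ge\int_\bbT\pi_t(x\le z<y)\,dt=\E\,\#\{t:X_{t-}\le z<X_t\}.
\end{equation}
\end{thm}

\begin{proof}
The two equalities are cases of \eqref{eq:jumps}, and $V(X)$ is finite because
$\int|y-x|\,d\pi_t\le\int|y|\,|q_t|(dy)$. For the inequalities, let $(s,u]$ be the
cell of the $n$th partition which contains $t$, and put
\[
f_n(t,z)=\frac{\Prob(Y_s\le z<Y_u)}{u-s}.
\]
Then $\E N^z_n(Y)=\int_\bbT f_n(t,z)\,dt$, and \eqref{eq:layers} gives
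$V_n(Y)=2\int_\bbT\int_\R f_n\,dz\,dt$.

Fix $(t,z)\in\bbT\times\R$ and take $g$ from Lemma~\ref{lem:sharp}. This function is
a finite linear combination of $1$, $y$, $I_{\{y>z\}}$ and call payoffs $(y-k)^+$. So
$v\mapsto\int g\,dq_v$ is continuous, by Assumption~\ref{ass:disp}(b) and (c).
Applying Lemma~\ref{lem:cross} to the law of $(Y_s,Y_u)$, we obtain
\[
f_n(t,z)\ge\frac1{u-s}\int_s^udv\int g\,dq_v
\;\longrightarrow\;\int g\,dq_t=\pi_t(x\le z<y).
\]
Thus $\liminf_nf_n(t,z)\ge\pi_t(x\le z<y)$ at every point. Fatou's lemma in $t$ gives
\eqref{eq:mincross}. Fatou's lemma in $(t,z)$, with \eqref{eq:layers} for $\pi_t$,
gives \eqref{eq:min}.
\end{proof}

The test function disappears before we integrate, so its dependence on $(t,z)$ never
has to be examined. The next two remarks check that \eqref{eq:min} is the statement
of Theorems~4.1 and~4.2 of \cite{Hobson}, with the same process and the same value.

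\begin{rem}
For $z\in E$, $\alpha<z<\beta$ and $h(y)=(y-\alpha)/(\beta-\alpha)$ we have
\[
(\beta-\alpha)g(y)=(y-z)^+ +(z-\alpha)I_{\{y>z\}}-(y-\beta)^+-(\alpha-y)^+ ,
\]
and so
\[
\int g\,dq=\frac{Q(z)+Q'(z)(\beta-z)-Q(\beta)-Q(\alpha)}{\beta-\alpha}-Q'(z).
\]
Hobson defines the two destinations from $z$ as the maximiser $(\alpha,\beta)$ of
this fraction. By Lemmas~\ref{lem:cross} and~\ref{lem:sharp}, $(a(z),b(z))$ is a
maximiser. It is the only one. Indeed, equality in Lemma~\ref{lem:cross} for
$\kappa=\pi$ forces $a(x)\ge\alpha$ and $b(x)\ge\beta$ for almost every $x$ just
below $z$, and the reverse inequalities just above $z$; now let $x\to z$.
\end{rem}

\begin{rem}
Hobson writes the minimum as $\int_\bbT dt\int\psi_t\,dq_t$. He starts from certain
bounded functions $\psi_t,\theta_t$ on $E_t$ and extends $\psi_t$ by the rule
\[
\psi_t(y)-\psi_t(x)=\theta_t(x)(y-x)+|y-x|,\qquad x\in E_t,\quad
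y\in\{a_t(x),b_t(x)\}.
\]
Integrating this rule against $\pi_t$ gives $\int\psi_t\,dq_t=\int|y-x|\,d\pi_t$,
whatever the values on $E_t$.
\end{rem}

\begin{cor}
\label{cor:zero}
Suppose that Assumption~\ref{ass:disp} holds for every $\epsilon>0$ and that
$\mu_t\to\mu_0$ weakly as $t\downarrow0$. Then $X$, extended as in
Section~\ref{sec:zero}, has least expected total variation on $[0,T]$ among
martingales with marginals $(\mu_t)$.
\end{cor}

\begin{proof}
Let $\epsilon\downarrow0$ in \eqref{eq:min}, using monotone convergence and the
right-continuity of $X$ at $0$.
\end{proof}

\begin{eg}[Gaussian marginals]
Let $\mu_t=N(0,t)$, and let $\varphi$ be the standard normal density. Then
$q_t(dy)=\frac{y^2-t}{2t^2}\mu_t(dy)$, so $E_t=(-\sqrt t,\sqrt t)$ and
$R_t\le1/(2t)$, and Corollary~\ref{cor:zero} applies. At $t=1$ and for $|z|<1$, the
destinations $a<-1$ and $b>1$ are determined by
\[
a\varphi(a)+b\varphi(b)=z\varphi(z),\qquad
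(1+a^2)\varphi(a)+(1+b^2)\varphi(b)=(1+z^2)\varphi(z).
\]
Since $q_1((y,\infty))=y\varphi(y)/2$, Lemma~\ref{lem:sharp} and scaling show that
the least expected total variation of a fake Brownian motion on $[0,T]$ is
\[
2\sqrt T\,\Big(\varphi(1)+\int_{-1}^1b(z)\varphi(b(z))\,dz\Big).
\]
\end{eg}

\end{document}
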